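\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\IOE}{\mathrm{IOE}}
\newcommand{\AED}{\mathrm{AED}}
\newcommand{\lrho}{\underline{\rho}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frd}{\mathfrak d}

\title[A short proof of the Monin--Nies coincidences]{A short proof of the Monin--Nies coincidences\\ for Muchnik degrees and cardinal characteristics}
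\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mass problems are compared by asking whether the members of one compute members of another, either uniformly (Medvedev reducibility) or not (Muchnik reducibility). For $0<p<1/2$, let $\cD(p)$ consist of the bit sequences whose agreement with every computable sequence has lower density at most $p$, and let $\cB(p)$ consist of those for which this lower density always exceeds $p$. Monin and Nies proved that $\cD(p)$ is Muchnik equivalent to the infinitely often equal functions for the bound $2^{(2^n)}$, and that $\cB(p)$ is Medvedev equivalent to the almost everywhere different functions for the same bound.

We prove both equivalences by one direct construction in each direction, with no intermediate problems and no amplification of bounds. The point is that a random code controls all initial segments of its code words at once, so that we can work with blocks that double in length. The analogous equalities of cardinal characteristics follow from the same two constructions.
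\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The power of an oracle can be gauged by testing what it computes against the computable objects. It may compute a bit sequence that no computable sequence approximates well. It may also compute a function that guesses infinitely many values of every computable function below a given bound. Monin \cite{Monin} showed that, for suitable parameters, these two properties single out the same oracles. Monin and Nies \cite{MN} extended this to the dual properties and to cardinal characteristics. We give a short proof of their theorem. Its only outside ingredient is Hoeffding's inequality for coin tosses.

\subsection{The $\Gamma$-value and its dual}
We identify bit sequences with subsets of $\omega$, and write
\[
x\lra y=\{t: x(t)=y(t)\},\qquad \lrho(z)=\liminf_T \frac{|z\cap[0,T)|}{T}.
\]
Let $\gamma(y)$ be the supremum, and $\delta(y)$ the infimum, of $\lrho(x\lra y)$ over the computable sequences $x$. For an oracle $A$ put
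\[
\Gamma(A)=\inf\{\gamma(y): y\le_T A\},\qquad \Delta(A)=\sup\{\delta(y): y\le_T A\}.
\]
The quantities $\gamma$ and $\Gamma$ come from \cite{HJMS} and \cite{ACDJL}, and their duals are due to Merkle, Nies and Stephan \cite[Section 4]{Blog16}. The Gamma question of \cite{ACDJL} asked whether $0<\Gamma(A)<1/2$ is possible. Building on \cite{MN15}, Monin answered it in the negative; see \cite[Section 5]{Blog16} and \cite{Monin}.

\subsection{Four mass problems}
For $\cB,\cC\subseteq{}^\omega\omega$ we write $\cB\le_W\cC$ (Muchnik reducibility) if every member of $\cC$ computes a member of $\cB$. We write $\cB\le_S\cC$ (Medvedev reducibility) if a single Turing functional does this for all members of $\cC$. For a real $p$ and a computable bound $h$, let
\begin{align*}
\cD(p)&=\{y\in{}^\omega2:\ \lrho(x\lra y)\le p\text{ for all computable }x\in{}^\omega2\},\\
\cB(p)&=\{y\in{}^\omega2:\ \lrho(x\lra y)>p\text{ for all computable }x\in{}^\omega2\},\\
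\IOE(h)&=\{f\in{}^\omega\omega:\ \exists^\infty n\,[f(n)=g(n)]\text{ for all computable }g<h\},\\
\AED(h)&=\{f<h:\ \forall^\infty n\,[f(n)\ne g(n)]\text{ for all computable }g\}.
\end{align*}
The first two go back to Brendle and Nies \cite[Section 7]{Blog15}, who also introduced the corresponding cardinal characteristics $\frd(p)$ and $\frb(p)$.

\subsection{The coincidences and their proofs}
The main theorem of Monin and Nies \cite[Thm.\ 3.5]{MN} states that for every real $p\in(0,1/2)$,
\[
\cD(p)\equiv_W\IOE(2^{(2^n)})\quad\text{and}\quad \cB(p)\equiv_S\AED(2^{(2^n)}).
\]
The harder direction of their proof follows Monin's argument and has four steps.
\begin{enumerate}
\item Cut a sequence into blocks of length $\lfloor 2^{n/k}\rfloor$ for a large $k$, and pass from density to a problem about Hamming distance on blocks.
\item Use the list decoding theorem of Elias \cite{Elias} to pass to a problem about slaloms, that is, sequences of short lists.
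\item Enlarge the bound on the slaloms by iterating an amplification lemma, which trades a bound $u(n)$ for $u(2n)$.
\item Extract a function from a slalom by reading the $i$-th part of its $i$-th entry.
\end{enumerate}
A second amplification lemma is used in the easier direction. Hirschfeldt, Jockusch and Schupp \cite{HJS} adapt Monin's argument to distances between Turing degrees. Greenberg, Kuyper and Turetsky \cite[Thm.\ 6.15]{GKT} derive the two equivalences and their set theoretic analogs from one abstract theorem within a general theory of reductions; we rely here on the account of their work in \cite{MN}.

Step (1) is needed because density is measured at every length, whereas Hamming distance only sees complete blocks. Each block must therefore be short compared to what precedes it. Step (3) then repairs the slow growth that this has forced. Our observation is that both steps can be dropped together. We ask the code to control \emph{every initial segment} of a block, which costs nothing in the usual estimate for a random code. The blocks may now double in length, so that block $n$ holds a constant number of values below $2^{(2^n)}$, exactly as required. The two intermediate families of problems disappear as well. In the easier direction we avoid amplification by reading $f(n)$ as a guess at the first $2^n$ bits of a sequence.

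Several ideas are not ours. Claim~\ref{cl:code} is Elias' random coding argument, which Monin brought to this subject, run with a maximal inequality. The diagonal reading of a list is step (4) above. The final summation over dyadic blocks resembles \cite[Lemma 5.10]{HJMS}. Treating all four coincidences through one pair of reductions is in the spirit of \cite{GKT}.

The proof consists of Section~\ref{s:rel} and Section~\ref{s:main} up to the end of the proof of Theorem~\ref{thm:main}. The rest of the paper draws consequences. We do not treat the separate hierarchy theorem in \cite[Section 5]{MN}.

\section{Mass problems and reductions between relations}\label{s:rel}

From now on $h(n)=2^{(2^n)}$, and $X_h$ is the space of functions $f<h$. We regard $f(n)$ as a bit string of length $2^n$. For a relation $R$ on a space $X$, where $X$ is ${}^\omega2$ or $X_h$, let
\begin{align*}
\cB(R)&=\{y\in X:\ x\,R\,y\text{ for all computable }x\in X\},\\
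\cD(R)&=\{x\in X:\ x\,R\,y\text{ for no computable }y\in X\}.
\end{align*}
We need two symmetric relations, on ${}^\omega2$ and on $X_h$ respectively:
\[
x\bowtie_p y\iff\lrho(x\lra y)>p,\qquad f\ne^* g\iff\forall^\infty n\,[f(n)\ne g(n)].
\]
By definition $\cB(\bowtie_p)=\cB(p)$ and $\cD(\bowtie_p)=\cD(p)$. Replacing each value $f(n)\ge h(n)$ of a function $f$ by $0$ destroys no agreement with a member of $X_h$. Hence $\cB(\ne^*)=\AED(h)$ and $\cD(\ne^*)\equiv_S\IOE(h)$.

The following is an effective morphism of relations (see \cite[Section 4]{Blass} and \cite{GKT}) that may use its target finitely many times. A map is called computable if it is given by a Turing functional that is total on its domain.

\begin{definition}\label{df:red}
Let $R$ and $Q$ be relations on spaces $X$ and $Y$. We write $R\preceq Q$ if there are $L\ge1$ and computable maps $\varphi_0,\dots,\varphi_{L-1}\colon X\to Y$ and $\psi\colon Y^L\to X$ such that for all $x\in X$ and $y_0,\dots,y_{L-1}\in Y$,
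\[
\forall i<L\ [\varphi_i(x)\,Q\,y_i]\quad\Longrightarrow\quad x\,R\,\psi(y_0,\dots,y_{L-1}).
\]
\end{definition}

\begin{lemma}\label{lem:transfer}
If $R\preceq Q$, then $\cB(R)\le_S\cB(Q)$ and $\cD(Q)\le_W\cD(R)$.
\end{lemma}

\begin{proof}
Let $y\in\cB(Q)$. If $x$ is computable then so is each $\varphi_i(x)$, whence $\varphi_i(x)\,Q\,y$ for all $i$. Thus $\psi(y,\dots,y)\in\cB(R)$.

Let $x\in\cD(R)$. If no $\varphi_i(x)$ were in $\cD(Q)$, there would be computable $y_i$ with $\varphi_i(x)\,Q\,y_i$ for all $i$. Then $x$ would be $R$-related to the computable point $\psi(y_0,\dots,y_{L-1})$, a contradiction.
\end{proof}

\section{Coincidences of the mass problems}\label{s:main}

We first dispose of the easier reduction.

\begin{lemma}\label{lem:easy}
If $0<p<1/2$, then ${\ne^*}\preceq{\bowtie_p}$.
\end{lemma}

\begin{proof}
Choose $L$ with $2^{-L}\le p$. For $f\in X_h$ and $i<L$, define the sequence $\varphi_i(f)$ by
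\[
\varphi_i(f)(t)=1-f(n)(t),\quad\text{where $n$ is least with $n\equiv i\ (\mathrm{mod}\ L)$ and $t<2^n$.}
\]
Let $\psi(y_0,\dots,y_{L-1})(n)=y_{n\bmod L}\rest 2^n$.

Suppose that $f\ne^*\psi(y_0,\dots,y_{L-1})$ fails. Then for some $i<L$ there are infinitely many $n\equiv i\pmod L$ with $f(n)=y_i\rest2^n$. For each such $n\ge L$, the sequences $\varphi_i(f)$ and $y_i$ differ throughout $[2^{n-L},2^n)$. So $\lrho(\varphi_i(f)\lra y_i)\le2^{-L}\le p$, that is, $\varphi_i(f)\bowtie_p y_i$ fails.
\end{proof}

\begin{theorem}[Monin and Nies \cite{MN}]\label{thm:main}
For every real $p\in(0,1/2)$,
\[
\cD(p)\equiv_W\IOE(2^{(2^n)})\quad\text{and}\quad\cB(p)\equiv_S\AED(2^{(2^n)}).
\]
\end{theorem}

What remains is to show ${\bowtie_p}\preceq{\ne^*}$. Informally, we turn functions $g_0,\dots,g_{L-1}$ into a bit sequence whose $n$-th block is a code word for the message $(g_0(n),\dots,g_{L-1}(n))$. Given a sequence $x$, fewer than $L$ messages have a code word whose agreement with the $n$-th block of $x$ ever falls far behind one half. We make $g_i$ responsible for avoiding the $i$-th of these messages.

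For the details we use the following form of Hoeffding's inequality.

\begin{fact}[{\cite[Section 2]{Hoeffding}}]\label{fact:H}
Toss a fair coin $N\ge1$ times, and let $S_t$ count the heads among the first $t$ tosses. For $\lambda>0$,
\[
\Pr\,[\,\exists t\le N\ \ S_t<t/2-\lambda\,]\le e^{-2\lambda^2/N}.
\]
\end{fact}

\noindent
(This is Doob's maximal inequality for the submartingale $e^{s(t/2-S_t)}$ with $s=4\lambda/N$, whose final expectation is $\cosh(s/2)^N\le e^{s^2N/8}$.)

\begin{definition}
Let $k\ge 1$, and let $\sigma,\tau$ be bit strings of length $N$. We say that $\tau$ is \emph{$k$-bad for} $\sigma$ if, for some $t\le N$, they agree at fewer than $t/2-N/k$ of the first $t$ positions. A map $c\colon W\to{}^N2$ is a \emph{$k$-code} if for each $\sigma\in{}^N2$ there are fewer than $k^2$ elements $w\in W$ such that $c(w)$ is $k$-bad for $\sigma$.
\end{definition}

\begin{claim}\label{cl:code}
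Let $k,N\ge1$ and $|W|\le2^{N/k^2}$. A uniformly random map $c\colon W\to{}^N2$ fails to be a $k$-code with probability at most $(4/e^2)^N<1$.
\end{claim}

\begin{proof}
Fix $\sigma$ and $k^2$ distinct elements of $W$. Their images are independent, and by Fact~\ref{fact:H} each is $k$-bad for $\sigma$ with probability at most $e^{-2N/k^2}$. So all of them are $k$-bad with probability at most $e^{-2N}$. There are at most $2^N|W|^{k^2}\le4^N$ ways to choose $\sigma$ and the elements.
\end{proof}

\begin{claim}\label{cl:hard}
If $0<p<1/2$, then ${\bowtie_p}\preceq{\ne^*}$.
\end{claim}

\begin{proof}
Choose an integer $k\ge1$ with $1/2-2/k>p$. Put
\[
L=k^2,\qquad N_n=L^2\,2^n,\qquad I_n=[N_n,N_{n+1}).
\]
The block $I_n$ has length $N_n$, and we view the restriction of a sequence to $I_n$ as a string of that length. Let $W_n$ be the set of $L$-tuples $w=(w_0,\dots,w_{L-1})$ of bit strings of length $2^n$. Since $|W_n|=2^{L2^n}=2^{N_n/k^2}$, Claim~\ref{cl:code} yields a $k$-code $c_n\colon W_n\to{}^{N_n}2$. We find one effectively from $n$ by exhaustive search.

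For $g_0,\dots,g_{L-1}\in X_h$, let $y=\psi(g_0,\dots,g_{L-1})$ be $0$ below $N_0$, and let
\[
y\rest I_n=c_n(g_0(n),\dots,g_{L-1}(n)).
\]
For $x\in{}^\omega2$ and $n\in\omega$, list in lexicographic order the tuples $w^0,\dots,w^{r-1}\in W_n$ whose images under $c_n$ are $k$-bad for $x\rest I_n$. Then $r<L$. Let $\varphi_i(x)(n)$ be the component $w^i_i$ if $i<r$, and the string of $2^n$ zeros if $r\le i<L$. All these maps are computable.

Suppose that $\varphi_i(x)\ne^*g_i$ for all $i<L$. Take $m$ such that $\varphi_i(x)(n)\ne g_i(n)$ for all $i<L$ and $n\ge m$. For such $n$ the tuple $(g_0(n),\dots,g_{L-1}(n))$ is not on the list, because it differs from $w^i$ in component $i$. Hence $y\rest I_n$ is not $k$-bad for $x\rest I_n$.

Now let $T\in I_n$ with $n\ge m$. The interval $[N_m,T)$ is a disjoint union of initial segments of $I_m,\dots,I_n$, and $N_m+\dots+N_n<2N_n\le2T$. So the number of positions below $T$ at which $x$ and $y$ agree is at least
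\[
\frac{T-N_m}2-\frac{N_m+\dots+N_n}{k}\ \ge\ \Big(\frac12-\frac2k\Big)T-\frac{N_m}2 .
\]
Therefore $\lrho(x\lra y)\ge1/2-2/k>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:transfer} to the reductions in Lemma~\ref{lem:easy} and Claim~\ref{cl:hard}.
\end{proof}

\subsection*{Consequences for $\Gamma$ and $\Delta$}
As in \cite{MN}, the theorem restricts the values of both operators.

\begin{cor}[\cite{Monin,MN}]
If $\Gamma(A)<1/2$ then $\Gamma(A)=0$. If $\Delta(A)>0$ then $\Delta(A)=1/2$.
\end{cor}

\begin{proof}
If $\Gamma(A)<1/2$, then $A$ computes a member of $\cD(p)$ for some $p\in(0,1/2)$, and hence for all such $p$. So $\Gamma(A)=0$. The same argument with $\cB(p)$ shows that $\Delta(A)>0$ implies $\Delta(A)\ge1/2$. Finally $\delta(y)\le1/2$ for each $y$, as one sees by comparing $y$ with the two constant sequences.
\end{proof}

One random map can be a $k$-code for many $k$ at once. This gives a small addition to the theorem, which shows that the supremum defining $\Delta(A)$ is always attained.

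\begin{prop}\label{prop:half}
Let $\mathcal E$ be the set of bit sequences $y$ such that $x\lra y$ has density exactly $1/2$ for every computable $x$. Then $\mathcal E\equiv_S\AED(2^{(2^n)})$.
\end{prop}

\begin{proof}
Since $\mathcal E\subseteq\cB(1/4)$, Theorem~\ref{thm:main} gives $\AED(h)\le_S\mathcal E$.

For the converse, partition $\omega$ into consecutive intervals $J_1,J_2,\dots$ of lengths $M_n=n^22^n$. Claim~\ref{cl:code} applies with $W={}^{2^n}2$ and $N=M_n$ whenever $1\le k\le n$. As $n(4/e^2)^{M_n}\le n2^{-n}<1$, a search finds a map $c_n\colon{}^{2^n}2\to{}^{M_n}2$ that is a $k$-code for all these $k$. Given $g\in\AED(h)$, define $y$ by $y\rest J_n=c_n(g(n))$.

Fix $k$ and a computable $x$. There are $k^2$ computable functions whose values at each $n\ge k$ include all $w$ such that $c_n(w)$ is $k$-bad for $x\rest J_n$. Since $g$ eventually differs from each of them, $y\rest J_n$ is $k$-bad for $x\rest J_n$ only finitely often. For $T\in J_n$ with $n\ge2$ we have $M_1+\dots+M_{n-1}\le T$ and $M_n\le8M_{n-1}\le 8T$. Summing over blocks as in Claim~\ref{cl:hard} gives $\lrho(x\lra y)\ge1/2-9/k$. As $k$ was arbitrary, $\lrho(x\lra y)\ge1/2$. The same holds for the complement of $x$, so $y\in\mathcal E$.
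\end{proof}

\section{The analogous coincidences of cardinal characteristics}

For either of our relations $R$, on its space $X$, let
\begin{align*}
\frd(R)&=\min\{|G|:\ G\subseteq X\text{ and }\forall x\in X\ \exists y\in G\ [x\,R\,y]\},\\
\frb(R)&=\min\{|F|:\ F\subseteq X\text{ and }\forall y\in X\ \exists x\in F\ \neg[x\,R\,y]\}.
\end{align*}
In the notation of \cite{MN} these are $\frd(p)$ and $\frb(p)$ when $R$ is $\bowtie_p$. They are $\frd(\ne^*,h)$ and $\frb(\ne^*,h)$ when $R$ is $\ne^*$.

\begin{lemma}\label{lem:card}
If $R\preceq Q$, then $\frd(R)\le\frd(Q)^L$ and $\frb(Q)\le L\cdot\frb(R)$ for some finite $L$.
\end{lemma}

\begin{proof}
Take $L$, $\varphi_i$ and $\psi$ as in Definition~\ref{df:red}. If $G$ is a witness for $\frd(Q)$, then $\psi[G^L]$ is a witness for $\frd(R)$. Next let $F$ be a witness for $\frb(R)$. For each $y$ there is $x\in F$ such that $x\,R\,\psi(y,\dots,y)$ fails, and then $\varphi_i(x)\,Q\,y$ fails for some $i$. So $\bigcup_{i<L}\varphi_i[F]$ is a witness for $\frb(Q)$.
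\end{proof}

\begin{theorem}[{Monin and Nies \cite[Thm.\ 4.5]{MN}}]
For every real $p\in(0,1/2)$,
\[
\frd(p)=\frd(\ne^*,2^{(2^n)})\quad\text{and}\quad\frb(p)=\frb(\ne^*,2^{(2^n)}).
\]
\end{theorem}

\begin{proof}
Given finitely many $g_0,\dots,g_{r-1}\in X_h$, the function $n\mapsto g_{n\bmod r}(n)$ agrees with each of them infinitely often. Since $h$ tends to infinity, some other member of $X_h$ eventually differs from all of them. So the two cardinals on the right are infinite. Apply Lemma~\ref{lem:card} to Lemma~\ref{lem:easy} and Claim~\ref{cl:hard}. The resulting inequalities show first that $\frd(p)$ and $\frb(p)$ are infinite as well, and then that the equalities hold.
\end{proof}

\section{Two questions}

The only non-uniformity in our reductions between $\cD(p)$ and $\IOE(h)$ is the choice of one index $i<L$ in Lemma~\ref{lem:transfer}. We do not know whether it can be removed.

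\begin{question}
Is $\cD(p)\equiv_S\IOE(2^{(2^n)})$ for $0<p<1/2$?
\end{question}

The proof of Proposition~\ref{prop:half} does not dualize directly, because the length of the tuples in Claim~\ref{cl:hard} depends on $k$. So our argument does not settle the following question from \cite[Section 6]{MN}.

\begin{question}
Suppose that $\Gamma(A)=1/2$ and $y\le_TA$. Must some computable $x$ satisfy $\lrho(x\lra y)=1/2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDJL}
U.~Andrews, M.~Cai, D.~Diamondstone, C.~Jockusch and S.~Lempp, \emph{Asymptotic density, computable traceability, and 1-randomness}, Fund. Math. 234 (2016), 41--53.

\bibitem{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Elias}
P.~Elias, \emph{Error-correcting codes for list decoding}, IEEE Trans. Inform. Theory 37 (1991), 5--12.

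\bibitem{GKT}
N.~Greenberg, R.~Kuyper and D.~Turetsky, \emph{Cardinal invariants, non-lowness classes, and Weihrauch reducibility}, Computability 8 (2019), 305--346.

\bibitem{HJMS}
D.~Hirschfeldt, C.~Jockusch, T.~McNicholl and P.~Schupp, \emph{Asymptotic density and the coarse computability bound}, Computability 5 (2016), 13--27.

\bibitem{HJS}
D.~Hirschfeldt, C.~Jockusch and P.~Schupp, \emph{Coarse computability, the density metric, Hausdorff distances between Turing degrees, perfect trees, and reverse mathematics}, arXiv:2106.13118.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{Monin}
B.~Monin, \emph{An answer to the Gamma question}, Proceedings of LICS 2018, 730--738.

\bibitem{MN15}
B.~Monin and A.~Nies, \emph{A unifying approach to the Gamma question}, Proceedings of LICS 2015, 585--596.

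\bibitem{MN}
B.~Monin and A.~Nies, \emph{Muchnik degrees and cardinal characteristics}, J. Symb. Log. 86 (2021), 471--498; arXiv:1712.00864.

\bibitem{Blog15}
A.~Nies (editor), \emph{Logic Blog 2015}, arXiv:1602.04432.

\bibitem{Blog16}
A.~Nies (editor), \emph{Logic Blog 2016}, arXiv:1703.01573.

\end{thebibliography}

\end{document}
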